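\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\mX}{\widehat{\cX}_K}
\newcommand{\mU}{\widehat{\cU}_K}
\newcommand{\an}{\mathrm{an}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\sss}{\par\medskip\noindent\refstepcounter{equation}{\bfseries(\theequation)}\ }
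\newcommand{\theoremtag}[2]{\par\medskip\noindent{\bf Theorem #1.} {\em #2}\par\medskip}

\begin{document}
\title{The flow of the weight function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicaise and Xu predicted that the weight function of a degeneration of
Calabi-Yau varieties defines a flow that contracts the Berkovich space onto
the essential skeleton. We construct a deformation retraction onto the
skeleton along which the weight strictly decreases. On the points of finite
weight it is a flow of unit speed, continuous for a natural refinement of the
Berkovich topology. In the Berkovich topology itself, we prove that a
continuous flow exists if and only if the residue field is countable. We also
show that the contraction cannot be canonical, already for K3 surfaces.
\end{abstract}

\maketitle

\section{Introduction}

\sss Throughout, $k$ is an algebraically closed field of characteristic zero,
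$R=k[[t]]$ and $K=k((t))$, with $|t|=e^{-1}$. By a {\em Calabi-Yau variety} we
mean a geometrically connected smooth projective $K$-variety $X$ of dimension
$n\geq 1$ that carries a volume form $\omega$. Musta\c{t}\u{a} and Nicaise
\cite{MN} attached to $\omega$ a lower semicontinuous {\em weight function}
$$\wt_\omega:X^{\an}\to \R\cup\{+\infty\}.$$
We write $w_0$ for its minimum. The set where this minimum is attained is the
{\em essential skeleton} $\Sk(X)$ of Kontsevich and Soibelman \cite{KS}.

Nicaise and Xu proved that $X^{\an}$ deformation retracts onto $\Sk(X)$
\cite{NX1}. In their paper on poles of maximal order they proposed an
explanation: there should be a natural flow on $X^{\an}$ that lowers the weight
and ends on $\Sk(X)$ \cite[(1.4), (5.5)]{NX2}. Their evidence concerns the
skeleton of a single model. The weight cannot be constant on a maximal face
unless it equals $w_0$ there, which is the analog of Veys's conjecture, and the
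subcomplexes spanned by the vertices of weight at most $w$ collapse to
$\Sk(X)$. In this paper we determine in which sense the predicted flow exists.

\sss A {\em semiflow} on a topological space $Z$ is a continuous map
$\varphi:[0,\infty)\times Z\to Z$ such that $\varphi_0=\mathrm{id}$ and
$\varphi_s\circ\varphi_{s'}=\varphi_{s+s'}$. Let $X^{\fin}\subset X^{\an}$ be
the dense set of points of finite weight. We give it the {\em weight topology}:
the coarsest refinement of the Berkovich topology for which $\wt_\omega$ is
continuous.

\theoremtag{\ref{thm-flow}}{For every Calabi-Yau variety $X$ there is a strong
deformation retraction $(G_\lambda)_{0\leq\lambda\leq1}$ of $X^{\an}$ onto
$\Sk(X)$ such that
$$\wt_\omega(G_\lambda(x))<\wt_\omega(x)\quad\text{whenever } G_\lambda(x)\neq x.$$
Its trajectories in $X^{\fin}$ are those of a semiflow $\varphi$ on $X^{\fin}$
with
$$\wt_\omega(\varphi_s(x))=\max\{\wt_\omega(x)-s,\,w_0\}.$$}

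\noindent In particular, every non-empty sublevel set of $\wt_\omega$ in the
full space $X^{\an}$ deformation retracts onto $\Sk(X)$. The theorem has analogs
for log canonical hypersurface singularities and for varieties with semi-ample
canonical class; see \eqref{sss-variants}.

The proof has two parts. We write the log discrepancy of a point as a sum of $n$
terms $-\log r_i$, and we show that the retraction onto the skeleton of a model
replaces each $r_i$ by $\max\{r_i,\lambda\}$ (Theorem \ref{thm-radii}). We then
show that each step of the Minimal Model Program (MMP) can be realized on the
skeleton by motions that strictly lower the weight (Proposition \ref{prop-mmp}).

\sss The change of topology is necessary. In the Berkovich topology, the
predicted flow exists over $\overline{\Q}((t))$ but not over $\mathbb{C}((t))$.

\theoremtag{\ref{thm-countable}}{If $k$ is countable, then the trajectories of
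$G$ are those of a semiflow on $X^{\an}$ that reaches $\Sk(X)$ in bounded time.
If $k$ is uncountable, then every semiflow on $X^{\an}$ is constant.}

\noindent For uncountable $k$ and $n\geq2$, the sublevel sets
$\{\wt_\omega\leq w\}$ with $w>w_0$ are not even retracts of $X^{\an}$ (Theorem
\ref{thm-noretract}). Our construction also depends on choices, and this cannot
be avoided either.

\theoremtag{\ref{thm-K3}}{There exist a K3 surface $X$ over $K$ and an
automorphism of $X$ that has a fixed point on $X^{\an}$ but none on $\Sk(X)$.
Hence no map $X^{\an}\to\Sk(X)$ commutes with $\mathrm{Aut}(X)$.}

\sss We build on several earlier constructions. The homotopy in Section
\ref{sec-radii} is a relative form of those of Berkovich \cite{Be} and Thuillier
\cite{Th}. The numbers $r_i$ are the elementary divisors of Temkin's K\"ahler
seminorm, and Proposition \ref{prop-temkin} is his comparison theorem \cite{Te}.
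The collapses in Section \ref{sec-collapse} are those of de Fernex, Koll\'ar and
Xu \cite{dFKX}. What we add to these constructions is the behavior of the weight
along their trajectories. The weight topology is modeled on the strong
topologies of the valuative tree \cite{FJ}. Sublevel subcomplexes of different
resolutions have recently been compared in \cite{Gr}.

Our results concern only the flow proposed in \cite{NX2}. They do not prove new
cases of the monodromy conjecture, which is the other problem behind that paper.

\sss Section \ref{sec-radii} treats the motion towards the skeleton of a model,
and Section \ref{sec-collapse} the motion inside that skeleton. They are
combined in Section \ref{sec-flow}. Section \ref{sec-obstr} deals with the
Berkovich topology and with automorphisms.

\section{Radii and log discrepancies}\label{sec-radii}

\sss An {\em snc-model} is a regular flat separated $R$-scheme $\cX$ of finite
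type and pure relative dimension $n$ whose special fiber $\cX_k=\sum N_iE_i$ has
strict normal crossings. The generic fiber $\mX$ of its formal completion is
compact and Hausdorff, and it equals $\cX_K^{\an}$ if $\cX$ is proper. Under the
specialization map $\spe:\mX\to\cX_k$, the preimage of an open set is closed.
For an affine open $\cU\subset\cX$, the set $\mU=\spe^{-1}(\cU_k)$ consists of
the multiplicative seminorms on $\cO(\cU)$ that are bounded by $1$ and extend
the absolute value of $R$.

For a coherent ideal $\fa$, let $|\fa|(x)$ be the maximum of $|g(x)|$ over local
generators $g$ of $\fa$ at $\spe(x)$. For a $\Q$-divisor $B$ supported on
$\cX_k$, we define $v_x(B)$ by linearity from $v_x(E_i)=-\log|\cO(-E_i)|(x)$.
These functions are continuous in $x$. We denote by
$\rho_{\cX}:\mX\to\Sk(\cX)$ the usual retraction onto the skeleton
\cite[\S3.1]{MN}. The point $\rho_{\cX}(x)$ lies on the face of the smallest
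stratum containing $\spe(x)$, with barycentric coordinates $N_iv_x(E_i)$.

\sss\label{sss-A} Let $h:\cY\to\cX$ range over the proper morphisms of
snc-models that are isomorphisms over $K$, and put
$$B_{\cY}=K_{\cY}+(\cY_k)_{\red}-h^*(K_{\cX}+(\cX_k)_{\red}),\qquad
A_{\cX}(x)=\sup_{\cY}v_x(B_{\cY}).$$
The log discrepancy $A_{\cX}$ is non-negative and vanishes exactly on
$\Sk(\cX)$; see \cite[\S4]{MN} or \cite[(3.2.1)]{NX1}. The net $\rho_{\cY}(x)$
converges to $x$. Indeed, the functions $|\fa|$, for $\fa$ containing a power of
$t$, define the topology of $\mX$, and $|\fa|\circ\rho_{\cY}=|\fa|$ as soon as
$\fa\cO_{\cY}$ is invertible.

\sss Let $\Omega$ be the sheaf of logarithmic differentials of $\cX$ over $R$.
It is locally free of rank $n$, and it is generated by logarithmic derivatives.
Thus $\cX_k$ is covered by finitely many {\em charts}: affine opens $\cU$ on
which every $E_i$ is principal and $\Omega$ has a basis
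$d\log u_1,\ldots,d\log u_n$, with $u_i\in\cO(\cU)$ invertible on $\cU_K$. The
dual basis consists of commuting $R$-derivations $D_1,\ldots,D_n$ of $\cO(\cU)$
that preserve the ideal of every component of $\cX_k$.

Let $x\in\mU$. Choose an algebraically closed, spherically complete extension
$M$ of the completed residue field $\cH(x)$ with value group $\R_{>0}$, and let
$M^\circ$ be its valuation ring. We set
$$\Lambda_x=\Big\{b\in M^n\ :\ \Big|\sum_i b_i\,(D_ig)(x)\Big|\leq|g(x)|
\text{ for all }g\in\cO(\cU)\Big\}.$$
Taking $g=u_i$ shows that $\Lambda_x\subset(M^\circ)^n$. By the quotient rule,
we may also let $g$ range over the local ring of $\cX_K$ at the point underlying
$x$. So $\Lambda_x$, as a submodule of $\Omega^\vee\otimes M^\circ$, does not
depend on the chart.

\begin{lemma}\label{lem-radii}
There are a basis $e_1,\ldots,e_n$ of $(M^\circ)^n$ and real numbers
$0\leq r_1(x)\leq\cdots\leq r_n(x)\leq1$ such that
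$$\Lambda_x=\Big\{\sum b_ie_i\ :\ |b_i|\leq r_i(x)\Big\}.$$
The $r_i$ are independent of all choices and upper semicontinuous on $\mX$, and
\begin{equation}\label{eq-det}
r_1(x)\cdots r_n(x)=\inf\frac{|g_1(x)\cdots g_n(x)|}{|\det(D_ig_j)(x)|},
\end{equation}
where $(g_1,\ldots,g_n)$ ranges over the tuples in the local ring for which the
denominator is non-zero.
\end{lemma}

\begin{proof}
For a finite set $S\subset\cO(\cU)$ and $\varepsilon>0$, choose $\gamma_g\in M$
with $|\gamma_g|=\max\{|g(x)|,\varepsilon\}$ for each $g\in S$. Let $P$ be the
matrix whose rows are the $n$ unit vectors and the vectors
$((D_ig)(x)/\gamma_g)_i$. The vectors $b$ such that $Pb$ has entries in
$M^\circ$ form a lattice $\Lambda^{S,\varepsilon}$. By the Smith normal form, it
has the required shape, with positive radii $r_i^{S,\varepsilon}$, and
$(r_1^{S,\varepsilon}\cdots r_j^{S,\varepsilon})^{-1}$ is the largest absolute
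value of a $j\times j$ minor of $P$. Hence the $r_i^{S,\varepsilon}$ are
continuous in $x$ and independent of $M$.

These lattices form a decreasing net with intersection $\Lambda_x$. The norms
$\eta\mapsto\sup_{b\in\Lambda^{S,\varepsilon}}|\eta(b)|$ on the dual of $M^n$
decrease to a seminorm $\|\cdot\|$, and $b$ lies in $\Lambda_x$ if and only if
$|\eta(b)|\leq\|\eta\|$ for all $\eta$. Since $M$ is spherically complete,
$\|\cdot\|$ and the standard norm have a common orthogonal basis. (Split off the
kernel of $\|\cdot\|$ orthogonally and apply the result for two norms
\cite[\S1]{BE}.) We scale this basis to be orthonormal for the standard norm and
let $(e_i)$ be its dual basis. Then $\Lambda_x$ has the stated form, with
$r_i=\|e_i^\vee\|$ after reordering.

For every $\delta>0$, the lattice $\Lambda^{S,\varepsilon}$ eventually lies
between $\Lambda_x$ and $\{\sum b_ie_i:|b_i|\leq r_i+\delta\}$. Elementary
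divisors are monotone under inclusion, so $r_i=\inf r_i^{S,\varepsilon}$. This
proves independence of the choices and semicontinuity on each $\mU$. These sets
form a finite closed cover of $\mX$, so semicontinuity holds on $\mX$. Finally,
\eqref{eq-det} follows from the formula in terms of $n\times n$ minors, with $S$
ranging over the finite subsets of the local ring; the unit rows correspond to
$g=u_i$.
\end{proof}

\sss We call $r_1(x),\ldots,r_n(x)$ the {\em radii} of $x$ with respect to
$\cX$. For a volume form $\theta$ on an open subset $V$ of $\cX_K$ and
$x\in V^{\an}$, we put
\begin{equation}\label{eq-kahler}
\|\theta\|_x=\inf\Big|g_1\cdots g_n\,\frac{\theta}{dg_1\wedge\cdots\wedge dg_n}\Big|(x),
\end{equation}
the infimum being taken over the tuples in the local ring whose differentials
are independent at $x$. This function of $x$ is upper semicontinuous, and its
definition involves no model. If $x\in\mX$ and $|\cdot|_{\cX}$ is the metric
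defined by $\det\Omega$, then \eqref{eq-det} says that
\begin{equation}\label{eq-compare}
\|\theta\|_x=r_1(x)\cdots r_n(x)\,|\theta|_{\cX}(x).
\end{equation}
The next result is due to Temkin \cite[\S8]{Te}. We include a proof adapted to
our definitions.

\begin{prop}\label{prop-temkin}
For every $x\in\mX$ we have $A_{\cX}(x)=-\sum_i\log r_i(x)$.
\end{prop}

\begin{proof}
At a point of the skeleton of an snc-model, all the radii with respect to that
model are equal to $1$. Indeed, the valuation ideals at the center are generated
by monomials in the equations of the components of the special fiber, so they
are preserved by logarithmic derivations.

Let $x\in\mU$ and $\theta=\bigwedge_i d\log u_i$, so that
$\|\theta\|_x=\prod r_i(x)$. For $\cY$ as in \eqref{sss-A} we have
$|\theta|_{\cY}(x)=\exp(-v_x(B_{\cY}))$. Applying \eqref{eq-compare} on $\cY$,
at $x$ and at $\rho_{\cY}(x)$, we get
$$\|\theta\|_x\leq\exp(-v_x(B_{\cY}))=\|\theta\|_{\rho_{\cY}(x)}.$$
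Therefore $\|\theta\|_x\leq\exp(-A_{\cX}(x))$. The opposite inequality follows
from upper semicontinuity, because $\rho_{\cY}(x)$ converges to $x$.
\end{proof}

\sss We say that a derivation $\partial:F\to M$ on a subfield $F$ of $M$ is
{\em bounded} if $|\partial g|\leq|g|$ for all $g\in F$. The following lemma is
related to the results on differentials of valued fields in \cite[Ch.~6]{GR} and
\cite[\S5]{Te}.

\begin{lemma}\label{lem-extend}
Every bounded derivation $F\to M$, with $K\subset F\subset M$, extends to a
bounded derivation $M\to M$.
\end{lemma}

\begin{proof}
By Zorn's lemma we may assume that $\partial$ has no bounded extension to a
larger subfield. Then $F$ is complete, by continuity.

Suppose that $F$ is not algebraically closed. As the residue characteristic is
zero, either its residue field is not algebraically closed or its value group is
not divisible. In the first case, let $z$ be a root of a monic lift $Q$ of an
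irreducible polynomial of degree at least two over the residue field; then
$|z|=|Q'(z)|=1$. In the second case, choose $z$ and a prime $p$ with $z^p\in F$
and $|z|\notin|F|$. In both cases, the unique extension of $\partial$ to $F(z)$
satisfies $|\partial z|\leq|z|$, and $F(z)$ has an orthogonal basis over $F$
consisting of powers of $z$. So this extension is bounded, a contradiction.

Thus $F$ is algebraically closed. Suppose that $z\in M\setminus F$. The closed
balls with center $\partial a$ and radius $|z-a|$, for $a\in F$, meet pairwise,
since
$$|\partial a-\partial a'|\leq|a-a'|\leq\max\{|z-a|,|z-a'|\}.$$
By spherical completeness they have a common point, which we take as the value
of $\partial z$. Then $|\partial g/g|\leq1$ for $g\in F^\times$ and for $g=z-a$,
hence for all $g\in F(z)^\times$. This is again a contradiction, so $F=M$.
\end{proof}

\sss\label{sss-H} For $x\in\mU$ and $\lambda\in[0,1]$, we define a point
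$H_\lambda(x)$ of $\mU$ by
$$|g(H_\lambda(x))|=\max_{\alpha\in\mathbb{N}^n}\lambda^{|\alpha|}\,|(D^\alpha g)(x)|,
\qquad g\in\cO(\cU).$$
Let us check that this makes sense. For an ideal $\fa$, let $\cD_m\fa$ be the
ideal generated by the results of applying at most $m$ sections of $\Omega^\vee$
to elements of $\fa$. The right hand side equals
$\max_m\lambda^m|\cD_m(g)|(x)$. The increasing sequence of ideals $\cD_m(g)$
stabilizes, so this is a maximum of finitely many continuous functions of
$(\lambda,x)$. For $0<\lambda<1$, it is the pullback of the Gauss norm of radius
$\lambda$ under the ring homomorphism
\begin{equation}\label{eq-taylor}
\iota:g\longmapsto\sum_\alpha\frac{(D^\alpha g)(x)}{\alpha!}\,\tau^\alpha,
\qquad\tau=(\tau_1,\ldots,\tau_n).
\end{equation}
Hence it is a multiplicative seminorm, also for $\lambda\in\{0,1\}$ by
continuity.

The description by the ideals $\cD_m$ does not involve the $u_i$ and is
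compatible with shrinking $\cU$. We thus obtain a continuous map
$H:[0,1]\times\mX\to\mX$ with $H_0=\mathrm{id}$. Since
$\cD_m\cD_{m'}=\cD_{m+m'}$, we have
$H_\lambda\circ H_\mu=H_{\max\{\lambda,\mu\}}$. The point $\spe(H_\lambda(x))$
is a generization of $\spe(x)$, and $H_\lambda$ preserves the functions
$v_x(E_i)$ because the $D_j$ preserve the ideal of $E_i$. It follows that
$\rho_{\cX}\circ H_\lambda=\rho_{\cX}$.

\begin{theorem}\label{thm-radii}
For all $x\in\mX$ and $\lambda\in[0,1]$ we have
$$r_i(H_\lambda(x))=\max\{r_i(x),\lambda\},\qquad i=1,\ldots,n.$$
Moreover $H_1=\rho_{\cX}$, and $A_{\cX}(H_\lambda(x))<A_{\cX}(x)$ unless
$H_\lambda(x)=x$.
\end{theorem}

\begin{proof}
Let $0<\lambda<1$ and $y=H_\lambda(x)$. Let $F$ be the completion of
$\cH(x)(\tau)$ for the Gauss norm with $|\tau_i|=\lambda$. The map
\eqref{eq-taylor} induces an isometric embedding $\cH(y)\to F$. We choose $M$ to
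contain $F$, and we use it to compute both $\Lambda_x$ and $\Lambda_y$.

An element $b\in\Lambda_x$ defines a derivation that kills every $g$ with
$g(x)=0$. In this way $\Lambda_x$ is identified with the set of bounded
$K$-derivations $\cH(x)\to M$, and likewise for $y$. The monomials in $\tau$ are
orthogonal, so the bounded $K$-derivations $\partial:F\to M$ correspond to the
pairs $(b,c)$ with $b\in\Lambda_x$ and $|c_i|\leq\lambda$, where
$c_i=\partial\tau_i$. Since the $D_i$ commute, termwise differentiation of
\eqref{eq-taylor} gives
$$\partial(\iota(g))=\sum_i(b_i+c_i)\,\iota(D_ig).$$
Thus the restriction of $\partial$ to $\cH(y)$ is the element $b+c$ of
$\Lambda_y$. By Lemma \ref{lem-extend}, every element of $\Lambda_y$ is such a
restriction. Therefore
$$\Lambda_y=\Lambda_x+\{c\in M^n:\max|c_i|\leq\lambda\}.$$
The second summand is invariant under $\mathrm{GL}_n(M^\circ)$, so we can read
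off the formula for the radii in the basis of Lemma \ref{lem-radii}.

The case $\lambda=0$ is trivial, and the case $\lambda=1$ follows from upper
semicontinuity. By Proposition \ref{prop-temkin} we get $A_{\cX}(H_1(x))=0$.
Hence $H_1(x)$ lies in $\Sk(\cX)$, and
$H_1(x)=\rho_{\cX}(H_1(x))=\rho_{\cX}(x)$.

If $\lambda\leq r_1(x)$, then $\lambda|(D_ig)(x)|\leq|g(x)|$ for all $i$ and
$g$. By induction $\lambda^{|\alpha|}|(D^\alpha g)(x)|\leq|g(x)|$, so
$H_\lambda(x)=x$. If $\lambda>r_1(x)$, then the product of the radii strictly
increases, so $A_{\cX}$ strictly decreases.
\end{proof}

\section{Descending collapses}\label{sec-collapse}

\sss Let $\Sigma$ be a finite regular cell complex whose cells are simplices,
and let $w:\Sigma\to\R$ be affine on each cell. Suppose that $\sigma$ is a facet
of a cell $\tau$ and is not a proper face of any other cell. Deleting the
interiors of $\sigma$ and $\tau$ is called an {\em elementary collapse}.

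\begin{definition}
The elementary collapse is {\em descending} if the value of $w$ at the vertex of
$\tau$ opposite to $\sigma$ is strictly smaller than $\max_\sigma w$. A
{\em descending collapse} is a sequence of descending elementary collapses.
\end{definition}

A descending collapse never deletes a cell on which $w$ is identically minimal.
So if all the remaining vertices have minimal value, then the remaining
subcomplex is exactly the minimum locus of $w$.

\sss\label{sss-mmp} Let $Y\to Z$ be a projective morphism from a smooth
$k$-variety to a normal one. Let $\sum N_iE_i$, with $N_i>0$, be a strict normal
crossings divisor on $Y$ that is the pullback of a Cartier divisor on $Z$. We
put $\Delta=\sum E_i$, and we assume that
$$K_Y+\Delta\sim_{\Q,Z}\sum_i w(E_i)N_iE_i$$
for certain rational numbers $w(E_i)$. These numbers define a function $w$ on
the dual complex of $\Delta$, affine on each cell.

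\begin{prop}\label{prop-mmp}
Let $Y=Y_0\dashrightarrow\cdots\dashrightarrow Y_m$ be a sequence of divisorial
contractions and flips of a $(K_Y+\Delta)$-MMP over $Z$, and let $\Delta_j$ be
the pushforward of $\Delta$ to $Y_j$. Then there is a descending collapse of the
dual complex of $\Delta$ to that of $\Delta_m$.
\end{prop}

\begin{proof}
Each pair $(Y_j,\Delta_j)$ is $\Q$-factorial and dlt, and the relations in
\eqref{sss-mmp} persist on $Y_j$. Let $C$ be a curve spanning the extremal ray
of the step $Y_j\dashrightarrow Y_{j+1}$. For the components $E_i$ of $\Delta_j$
we put $\mu_i=N_i(E_i\cdot C)$. Then
$$\sum\mu_i=0,\qquad\sum w(E_i)\mu_i<0.$$
Consequently there are components $E_a$ and $E_b$ with
$$\mu_a>0,\qquad\mu_b<0,\qquad w(E_a)<w(E_b).$$
Otherwise we could find $c\in\R$ with $(w(E_i)-c)\mu_i\geq0$ for all $i$, and
summing over $i$ would give a contradiction.

We apply \cite[Thm.~19]{dFKX} to the divisor $E_a$, which is positive on the
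ray. This theorem says that the dual complex of $\Delta_j$ collapses to that of
$\Delta_{j+1}$, and its proof identifies the elementary collapses
$(\tau,\sigma)$. The cell $\sigma$ corresponds to a stratum $W\not\subset E_a$
contained in the exceptional locus, and $\tau$ corresponds to $W\cap E_a$. The
exceptional locus is covered by curves that are negative on $E_b$, so
$W\subset E_b$. Thus $E_b$ is a vertex of $\sigma$, while the vertex opposite to
$\sigma$ is $E_a$.
\end{proof}

\sss\label{sss-contr} By a {\em contraction} of a space $Z$ onto a subspace
$Z'$ we mean a continuous map $G:[0,1]\times Z\to Z$ with
$$G_0=\mathrm{id},\qquad G_\lambda\circ G_\mu=G_{\max\{\lambda,\mu\}},\qquad
G_1(Z)=Z'.$$
This is in particular a strong deformation retraction. We say that $G$
{\em lowers} a function $\ell$ if $\ell(G_\lambda(x))<\ell(x)$ whenever
$G_\lambda(x)\neq x$. A contraction $G$ of $Z$ onto $Z'$ and a contraction $G'$
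of $Z'$ onto $Z''$ can be concatenated: take $G_{2\lambda}$ for
$\lambda\leq1/2$ and $G'_{2\lambda-1}\circ G_1$ for $\lambda\geq1/2$. The result
is a contraction, and it lowers $\ell$ if $G$ and $G'$ do.

\begin{lemma}\label{lem-simplex}
If $\Sigma$ has a descending collapse to $\Sigma'$, then there is a contraction
of $\Sigma$ onto $\Sigma'$ that lowers $w$.
\end{lemma}

\begin{proof}
It is enough to treat an elementary collapse $(\tau,\sigma)$. Let
$p_1,\ldots,p_d$ be the vertices of $\sigma$ and $p_0$ the other vertex of
$\tau$. Since $w(p_0)<\max_\sigma w$, there is an interior point
$q=\sum_{j\geq1}c_jp_j$ of $\sigma$ with $w(q)>w(p_0)$. For
$x=\sum_{j\geq0}x_jp_j$ in $\tau$ we put
$u(x)=\min_{j\geq1}x_j/c_j\in[0,1]$ and
$$G_\lambda(x)=x+\max\{u(x)-1+\lambda,\,0\}\,(p_0-q).$$
Then $G_\lambda(x)\in\tau$ and $u(G_\lambda(x))=\min\{u(x),1-\lambda\}$. So $G$
is a contraction of $\tau$ onto $\{u=0\}$, which is the union of the facets
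other than $\sigma$. It lowers $w$, and it extends by the identity to $\Sigma$.
\end{proof}

\section{Construction of the flow}\label{sec-flow}

\sss To pass from a contraction to a semiflow, we measure time by a function
that the contraction lowers.

\begin{lemma}\label{lem-time}
Let $G$ be a contraction of a Hausdorff space $Z$ that lowers a continuous
function $\ell:Z\to[0,\infty)$, with $\ell\circ G_1=0$. For $s\geq0$ and
$x\in Z$, there is a unique point $\varphi_s(x)$ on the trajectory
$\{G_\lambda(x)\}_\lambda$ where $\ell$ takes the value $\max\{\ell(x)-s,0\}$.
The map $\varphi$ is a semiflow.
\end{lemma}

\begin{proof}
The point exists by the intermediate value theorem. If $\lambda\leq\mu$, then
$G_\mu(x)=G_\mu(G_\lambda(x))$, so $\ell$ is injective on each trajectory. This
gives uniqueness. It also gives $\varphi_s\circ\varphi_{s'}=\varphi_{s+s'}$,
because the trajectory of $\varphi_{s'}(x)$ is contained in that of $x$.

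Let $(s_i,x_i)$ be a net converging to $(s,x)$, and write
$\varphi_{s_i}(x_i)=G_{\lambda_i}(x_i)$. Every subnet has a further subnet along
which $\lambda_i$ converges to some $\lambda$. Along it, $\varphi_{s_i}(x_i)$
converges to $G_\lambda(x)$, and this point is $\varphi_s(x)$ by the continuity
of $\ell$. So $\varphi$ is continuous.
\end{proof}

\begin{prop}\label{prop-general}
Let $\cX$ be an snc-model, let $B$ be a $\Q$-divisor supported on $\cX_k$, and
set $\wt(x)=A_{\cX}(x)+v_x(B)$. Let $w_0$ be the minimum of $\wt$ on $\mX$ and
let $S\subset\Sk(\cX)$ be the minimum locus. Assume that $\Sk(\cX)$ has a
descending collapse to $S$. Then there is a contraction $G$ of $\mX$ onto $S$
that lowers $\wt$. On the set $\{\wt<\infty\}$ with its weight topology, the
trajectories of $G$ are those of a semiflow $\varphi$ with
$\wt(\varphi_s(x))=\max\{\wt(x)-s,w_0\}$.
\end{prop}

\begin{proof}
By \eqref{sss-H} and Theorem \ref{thm-radii}, the map $H$ is a contraction of
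$\mX$ onto $\Sk(\cX)$ that lowers $\wt$. Let $G$ be its concatenation with the
contraction provided by Lemma \ref{lem-simplex}.

We claim that $G$ is continuous for the weight topology. Proposition
\ref{prop-temkin} and Theorem \ref{thm-radii} give
$$\wt(H_\lambda(x))=v_x(B)-\sum_{i=1}^n\log\max\{r_i(x),\lambda\}.$$
On $\{\wt<\infty\}$, the functions $-\log r_i$ are finite and lower
semicontinuous, and their sum $\wt(x)-v_x(B)$ is continuous for the weight
topology. Each of them is therefore also upper semicontinuous, hence continuous.
It follows that $\wt(H_\lambda(x))$ is continuous in $(\lambda,x)$. The second
half of $G$ takes values in $\Sk(\cX)$, where $\wt$ is continuous for the
Berkovich topology. This proves the claim. We now apply Lemma \ref{lem-time}
with $\ell=\wt-w_0$.
\end{proof}

\begin{theorem}\label{thm-flow}
Let $X$ be a Calabi-Yau variety with volume form $\omega$. There is a
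contraction $G$ of $X^{\an}$ onto $\Sk(X)$ that lowers $\wt_\omega$. Its
trajectories in $X^{\fin}$ are those of a semiflow $\varphi$ on $X^{\fin}$ with
$$\wt_\omega(\varphi_s(x))=\max\{\wt_\omega(x)-s,\,w_0\}.$$
For every real $w\geq w_0$, the skeleton $\Sk(X)$ is a strong deformation
retract of $\{\wt_\omega\leq w\}$ in both topologies, and this sublevel set is a
strong deformation retract of $X^{\fin}$.
\end{theorem}

\begin{proof}
Let $\cX$ be a projective snc-model of $X$. By the definition of the weight
function,
$$\wt_\omega(x)=A_{\cX}(x)+v_x(B),\qquad
B=\mathrm{div}_{\cX}(\omega)+(\cX_k)_{\red}.$$
We must find a descending collapse of $\Sk(\cX)$ to $\Sk(X)$. This question
depends only on the complex $\Sk(\cX)$ and the weights of its vertices. By
\cite[Lemma 5.3]{NX2}, the same weighted complex arises from a projective family
$Y\to Z$ over a smooth $k$-curve, with a relative volume form away from the
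special fiber. For this family we are in the situation of \eqref{sss-mmp}, with
$w=\wt_\omega$. As shown in the proof of \cite[Thm.~5.4]{NX2}, an MMP with
scaling for $(Y,\Delta)$ over $Z$ terminates, and every surviving component of
$\Delta$ has minimal weight. Proposition \ref{prop-mmp} gives the collapse, and
Proposition \ref{prop-general} gives $G$ and $\varphi$.

The sublevel sets are preserved by $G$. The homotopy
$(\lambda,x)\mapsto\varphi_{s}(x)$, with $s=\lambda\max\{\wt_\omega(x)-w,0\}$,
retracts $X^{\fin}$ onto $\{\wt_\omega\leq w\}$.
\end{proof}

\sss\label{sss-variants} Proposition \ref{prop-general} applies in two other
settings.

First, let $f$ be a regular function on a smooth $k$-variety $Z$, and let $z$ be
a closed point of $(f)$ where $(Z,(f))$ is log canonical. Take a projective log
resolution $Y\to Z$ that is an isomorphism away from $(f)$, and set
$\cX=Y\times_{k[t]}R$, where $t=f$. The weight function of $f$
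\cite[\S6]{MN} is $A_{\cX}+v(K_{Y/Z}+\Delta)$, where $\Delta$ is the reduced
total transform of $(f)$. After shrinking $Z$ around $z$, the MMP for
$(Y,\Delta)$ over $Z$ ends with the dual complex equal to the essential skeleton
$\Sk(f,z)$, by the proof of \cite[Thm.~4.10(2)]{NX2}. We obtain a flow onto
$\Sk(f,z)$.

Second, consider a smooth projective family over a punctured $k$-curve with
semi-ample relative canonical class. Let $Z$ be a good minimal dlt-model and
$Y\to Z$ a projective log resolution that is an isomorphism away from the
special fiber. Let $B$ be the log discrepancy divisor of $Y\to Z$, formed with
the reduced special fibers as boundaries. It is effective and exceptional. Here
$\wt$ is the log discrepancy with respect to $Z$, and its zero locus is the
essential skeleton \cite[\S\S3.2--3.3]{NX1}. The MMP with scaling for
$(Y,\Delta)$ over $Z$ terminates by \cite{BCHM}, since subtracting a small
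multiple of the special fiber makes the pair klt. It contracts $B$, by the
negativity lemma. So we again obtain a flow onto the essential skeleton.

\section{Continuity and naturality}\label{sec-obstr}

\sss\label{sss-generic} In this section $X^{\an}$ carries the Berkovich
topology. We say that a net of closed points of an irreducible variety is
{\em generic} if it eventually leaves every proper closed subset. Every Zariski
dense set of closed points contains a generic net.

Let $E$ be a component of the special fiber of a proper snc-model, and let $x_E$
be the associated divisorial point. If $(p_i)$ is a generic net in $E$ and
$\spe(y_i)=p_i$, then $y_i$ converges to $x_E$. Indeed, preimages of open sets
under $\spe$ are closed, so every cluster point of $(y_i)$ specializes to the
generic point of $E$, and $x_E$ is the only such point.

\begin{theorem}\label{thm-countable}
Let $X$ be a Calabi-Yau variety.
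\begin{enumerate}
\item If $k$ is countable, then the trajectories of the contraction $G$ of
Theorem \ref{thm-flow} are those of a semiflow on $X^{\an}$ that reaches
$\Sk(X)$ in bounded time.
\item If $k$ is uncountable, then every semiflow $\varphi$ on $X^{\an}$
satisfies $\varphi_s=\mathrm{id}$ for all $s$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We use a size function in the style of Whitney \cite{Wh}. Let $\cX$ be the
model from which $G$ was built, and let $\rho=\rho_{\cX}$. As $k$ is countable,
the coherent ideals on $\cX$ that contain a power of $t$ can be listed as
$\fa_1,\fa_2,\ldots$. We put
$$\ell(x)=\wt_\omega(\rho(x))-w_0+\sum_{j\geq1}2^{-j}\big(|\fa_j|(\rho(x))-|\fa_j|(x)\big).$$
This function is continuous, bounded and non-negative, and it equals
$\wt_\omega-w_0$ on $\Sk(\cX)$. Along $H$, the point $\rho(x)$ is constant and
every $|\fa_j|$ is non-decreasing. If $H_\lambda(x)\neq x$, then some $|\fa_j|$
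strictly increases, because these functions separate points. Hence $G$ lowers
$\ell$, and Lemma \ref{lem-time} applies.

(2) Let $E$ be as in \eqref{sss-generic}. For each closed point $p\in E$, choose
a point $y_p$ in the non-empty open set $\spe^{-1}(p)$. By continuity, there is
a positive integer $m(p)$ such that $\varphi_s(y_p)$ lies in $\spe^{-1}(p)$ for
all $s\leq1/m(p)$. Since $k$ is uncountable, $E(k)$ is not a countable union of
proper closed subsets. So $m(p)$ takes a constant value $m$ along some generic
net. For $s\leq1/m$, both $y_p$ and $\varphi_s(y_p)$ converge to $x_E$ along
this net. Therefore $\varphi_s(x_E)=x_E$ for $s\leq1/m$, and then for all $s$.
Divisorial points are dense in $X^{\an}$, so $\varphi_s=\mathrm{id}$.
\end{proof}

\sss One could still hope to push $X^{\an}$ continuously onto each sublevel set,
as is possible for curves. This fails in higher dimension. The last step of the
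proof is Sierpi\'nski's argument that an uncountable square is not the union of
a set that is finite on every row and a set that is finite on every column
\cite{Si}.

\begin{theorem}\label{thm-noretract}
Assume that $k$ is uncountable and that $X$ is a Calabi-Yau variety of dimension
$n\geq2$. For every real $w>w_0$, the inclusion of $\{\wt_\omega\leq w\}$ in
$X^{\an}$ is a homotopy equivalence, but it admits no continuous retraction.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{thm-flow}. Suppose that $\Phi$ is
a continuous retraction, and set $c=w-w_0$ and $\lambda=e^{-c}$. Take a proper
snc-model $\cX$, a component of weight $w_0$, and a chart $\cU$ that meets only
this component, in an open subset $E$. After shrinking $\cU$ we may take the
$u_i$ to be units. Then $u=(u_1,\ldots,u_n):E\to\A^n_k$ is \'etale.

For each closed point $p\in E$, there is a point $y_p\in\mU$ that specializes to
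$p$ and at which all the functions $u_i-u_i(p)$ vanish. We put
$x_p=H_\lambda(y_p)$.

Let $a\in k$ and let $C$ be a component of $E\cap\{u_1=a\}$. The local ring of
the hypersurface $\{u_1=a\}\subset\cU$ at the generic point of $C$ is a discrete
valuation ring, and it defines a point $y_C\in\mU$. The derivations
$D_2,\ldots,D_n$ act on this ring and preserve its maximal ideal, whereas
$u_1-a$ vanishes at $y_C$ and $D_1(u_1-a)$ does not. So the radii of $y_C$ are
$(0,1,\ldots,1)$. By Theorem \ref{thm-radii}, the point $x_C=H_\lambda(y_C)$ has
weight $w$, so it is fixed by $\Phi$. It also satisfies $|u_1-a|(x_C)=e^{-c}$.
Along a generic net in $C$, the points $y_p$ converge to $y_C$, by the argument
of \eqref{sss-generic}. Hence $\Phi(x_p)$ converges to $x_C$.

By \eqref{eq-compare} and Proposition \ref{prop-temkin} we have
$\|\omega\|_y=\exp(1-\wt_\omega(y))$ on $X^{\an}$; the constant $1$ comes from
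the equality $\det\Omega=\omega_{\cX/R}((\cX_k)_{\red}-\cX_k)$. The function
$$h=u_3\cdots u_n\,\frac{\omega}{du_1\wedge\cdots\wedge du_n}$$
on $\cU_K$ has absolute value $e^{1-w_0}$ on $\mU$. For $i=1,2$ and $a\in k$,
consider the open set
$$O_{i,a}=\{y\in\cU_K^{\an}\ :\ |h(y)|<e^{1-w_0+c/3},\ |u_i-a|(y)<e^{-2c/3}\}.$$
Taking the tuple $(u_1-a,u_2-b,u_3,\ldots,u_n)$ in \eqref{eq-kahler}, we find
that $\|\omega\|_y<e^{1-w_0-c}$ on $O_{1,a}\cap O_{2,b}$. Thus $\wt_\omega>w$ on
this intersection, which is therefore disjoint from the image of $\Phi$.

On the other hand, $O_{1,a}$ contains every $x_C$ as above. So the points
$p\in C$ with $\Phi(x_p)\notin O_{1,a}$ are not dense in $C$, and the same holds
for the index $2$. For $i=1,2$ and all but finitely many $a\in k$, we can
therefore find a proper closed subset $T_{i,a}$ of the hyperplane
$\{u_i=a\}\subset\A^n_k$ with the following property. Every closed point of the
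hyperplane outside $T_{i,a}$ lies in $u(E)$, and all its preimages $p$ satisfy
$\Phi(x_p)\in O_{i,a}$.

Put $L_{a,b}=\{u_1=a,\,u_2=b\}\subset\A^n_k$. Each $T_{1,a}$ contains $L_{a,b}$
for only finitely many $b$, and each $T_{2,b}$ contains it for only finitely
many $a$. Fix a countably infinite set $I$ of values $a$ for which $T_{1,a}$ is
defined. As $k$ is uncountable, there is a value $b$ such that $T_{2,b}$ is
defined and $L_{a,b}\not\subset T_{1,a}$ for all $a\in I$. Now choose $a\in I$
with $L_{a,b}\not\subset T_{2,b}$. A general point of $L_{a,b}$ has a preimage
$p$ with $\Phi(x_p)\in O_{1,a}\cap O_{2,b}$, a contradiction.
\end{proof}

\sss Every automorphism of $X$ preserves $\Sk(X)$, and a contraction determined
by the weight function alone would commute with automorphisms. Kontsevich and
Soibelman already observed that the retractions of a K3 surface onto its
skeleton can be modified \cite{KS}. We show that in general none of them is
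equivariant. The example is a Wehler surface. The action of its involutions on
cohomology is classical, and their action on skeleta was studied by Filip
\cite{Fi}.

\begin{theorem}\label{thm-K3}
Let $Q\in k[x,y,z]$ be a general polynomial of degree $2$ in each variable, and
let $X\subset(\PP^1_K)^3$ be the K3 surface of tridegree $(2,2,2)$ with equation
$$xyz+tQ(x,y,z)=0.$$
Let $\sigma_1,\sigma_2,\sigma_3$ be the involutions of the three double covers
$X\to(\PP^1_K)^2$. Then $\sigma=(\sigma_1\sigma_2\sigma_3)^3$ has a fixed point
on $X^{\an}$ and acts antipodally on the sphere $\Sk(X)$. In particular, no map
$X^{\an}\to\Sk(X)$ commutes with $\sigma$.
\end{theorem}

\begin{proof}
The surface $X$ is smooth and its three projections are finite, because this
holds for the member $Q=0$ of the pencil. The equation defines a model over $R$
with trivial canonical sheaf whose special fiber is the toric boundary of
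$(\PP^1_k)^3$. Its only singularities are $24$ ordinary double points, at the
zeros of $Q$ on the double curves. Blowing up the components one after another
gives a small resolution. This is an snc-model with reduced special fiber and
trivial canonical sheaf, so its skeleton is $\Sk(X)$. Near each triple point,
$t$ is a unit times $x^{\pm1}y^{\pm1}z^{\pm1}$. Hence the map
$(-\log|x|,-\log|y|,-\log|z|)$ identifies $\Sk(X)$ with the octahedron
$$\{\xi\in\R^3:|\xi_1|+|\xi_2|+|\xi_3|=1\}.$$

The involution $\sigma_1$ fixes $y$ and $z$, so it sends $\xi$ to
$(\pm\xi_1,\xi_2,\xi_3)$. The sign is constant on the connected set $\xi_1>0$.
Writing $Q=\sum_jQ_j(y,z)x^j$, we have $x\cdot\sigma_1^*x=Q_0/Q_2$, and this
function has absolute value $1$ at the vertex $(1,0,0)$. So $\sigma_1$ is the
reflection in $\xi_1$. By symmetry, $\sigma_1\sigma_2\sigma_3$ and $\sigma$ act
as $\xi\mapsto-\xi$.

Next we compute the Lefschetz number of $\sigma$ on $X_{\overline K}$. Let
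$h_1,h_2,h_3$ be the pullbacks of the class of a point on the three factors, and
let $N$ be their span in the second $\ell$-adic cohomology group. We have
$h_i^2=0$ and $h_ih_j=2$ for $i\neq j$. For $\{i,j,l\}=\{1,2,3\}$, the invariant
subspace of $\sigma_i$ is spanned by $h_j$ and $h_l$. Thus $\sigma_i$ acts as
$-1$ on the $19$-dimensional space $N^\perp$, and
$$\sigma_i^*h_i=-h_i+2h_j+2h_l.$$
Multiplying the three matrices, we find that $\sigma_1\sigma_2\sigma_3$ has
characteristic polynomial $(T+1)(T^2-18T+1)$ on $N$. The trace of $\sigma$ on
$N$ is then $18^3-3\cdot18-1=5777$, and its Lefschetz number is
$$2+5777-19=5760\neq0.$$
So $\sigma$ fixes a point of $X(\overline K)$, and hence a point of $X^{\an}$.
An equivariant map would send it to a fixed point on $\Sk(X)$, which does not
exist.
\end{proof}

\end{document}
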